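\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fh{\mathfrak{h}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
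\def\d{\delta}
\def\ep{\epsilon}
\def\sm{\mathrm{sm}}
\def\Jac{\mathrm{Jac}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ecodim}{ecodim}

\begin{document}

\title{Complete intersections and Lagrangians in the space of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiu, de Fernex, and Docampo bounded the embedding codimension of the arc space
at a nondegenerate arc by the order of the Jacobian ideal. We prove that
equality holds at every such arc if and only if the variety is a local complete
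intersection with rational singularities. The formal models of Drinfeld,
Grinberg, and Kazhdan are then complete intersections, and discrepancies
determine the codimension of their singular loci. We also compute the embedding
codimension exactly for varieties with a crepant resolution and for canonical
Gorenstein threefolds. Over a symplectic singularity, we realize formal models
as isotropic subschemes of symplectic formal discs, which are Lagrangian when a
symplectic resolution exists. For a smooth arc through a Du Val point, the
minimal formal model is the spectrum of the cohomology ring of a minuscule flag
variety.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study what the singularities of the arc space of a complex
variety $X$ look like, and what they say about $X$.

Unless otherwise stated, an \emph{arc} is a morphism
$\a\colon\Spec\C[[t]]\to X$ that is nondegenerate, that is, whose generic point
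lies in the smooth locus $X_\sm$. By the theorem of Drinfeld, Grinberg, and
Kazhdan \cite{GK,Dri}, the formal neighborhood of such an arc in $X_\infty$
decomposes as
\[
\widehat{X_{\infty,\a}}\simeq\Spf(R)\,\hat\times\,\Delta^\N,
\]
where $R$ is a complete Noetherian local ring and $\Delta^\N$ is an
infinite-dimensional formal disc. We call $R$, or $\Spf(R)$, a \emph{formal
model} of $\a$. Chiu, de Fernex, and Docampo \cite{CdFD} defined the embedding
codimension of the non-Noetherian ring $\O_{X_\infty,\a}$, which we denote by
$\ecodim(\a)$. They showed that it equals $\edim(R)-\dim(R)$, and that
\begin{equation}\label{eq:bound}
\ecodim(\a)\le\ord_\a(\Jac_X).
\end{equation}
They also gave examples in which the bound is attained. Our first result
determines the varieties on which it is always attained. No assumption is made
on the singularities of $X$.

\begin{introtheorem}\label{t:A}
For a complex variety $X$, the following are equivalent:
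\begin{enumerate}
\item $\ecodim(\a)=\ord_\a(\Jac_X)$ for every arc $\a$ on $X$.
\item $X$ is a local complete intersection with rational singularities.
\end{enumerate}
If these conditions hold, then every formal model of every arc is a complete
intersection.
\end{introtheorem}

This should be compared with the theorem of Musta\c t\u a \cite{Mus} that a
local complete intersection has rational singularities if and only if its jet
schemes are irreducible. The implication $(2)\Rightarrow(1)$ is a dimension
count in the same spirit. In the converse, the complete intersection property
is part of the conclusion. It is obtained from the obstruction theory of arcs
and the existence of rational curves in the fibers of a resolution.

The finer properties of the formal models are controlled by the discrepancies
$k_E$ of the prime divisors $E$ over $X$.

\begin{introtheorem}\label{t:B}
Let $X$ be a local complete intersection with rational singularities, and let
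$r\ge0$. The formal models of all arcs on $X$ are regular in codimension $r$ if
and only if $k_E\ge r+1$ for every $E$ with center contained in $\Sing(X)$. In
particular, they are all reduced if and only if $X$ is terminal, and they are
all normal if and only if $k_E\ge2$ for every such $E$.
\end{introtheorem}

For jet schemes, terminal singularities correspond to normality
\cite{EMY,EM}. The formal models are thus more singular than the jet schemes,
by exactly one in codimension.

Beyond complete intersections, the Jacobian ideal has to be replaced. If $X$ is
normal of dimension $n$ and $K_X$ is Cartier, then the \emph{Nash ideal}
$\fn_X$ is defined by writing the image of $\Omega^n_X\to\omega_X$ as
$\fn_X\omega_X$. It agrees with $\Jac_X$ on a local complete intersection. By a
\emph{crepant l.c.i.\ model} of $X$ we mean a proper birational morphism
$\pi\colon Y\to X$ such that $K_Y=\pi^*K_X$ and $Y$ is a local complete
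intersection with rational singularities.

\begin{introtheorem}\label{t:C}
Let $X$ be a normal variety such that $K_X$ is Cartier.
\begin{enumerate}
\item $X$ is canonical if and only if $\ecodim(\a)\ge\ord_\a(\fn_X)$ for every
arc $\a$.
\item If $X$ has a crepant l.c.i.\ model, then
\[
\ecodim(\a)=\ord_\a(\fn_X)
\]
for every arc $\a$, and all formal models are equidimensional. This applies to
every variety with a crepant resolution and to every canonical Gorenstein
threefold.
\end{enumerate}
\end{introtheorem}

In case (2) it follows that the completed local ring of $X_\infty$ at a maximal
divisorial arc has dimension equal to the log discrepancy
(Corollary~\ref{c:stable}). Mourtada and Reguera \cite{MR} bounded this
dimension from below by the Mather--Jacobian log discrepancy.

When $X$ is symplectic, Theorem~\ref{t:C} has a geometric meaning.

\begin{introtheorem}\label{t:D}
Let $X$ be a variety with symplectic singularities, let $\a$ be an arc, and set
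$\nu=\ord_\a(\fn_X)$. Then $\a$ has a formal model $P/J$, where
$P=\C[[s_1,\dots,s_{2\nu}]]$ carries a symplectic form and $J\subset\fm_P^2$,
with the following properties:
\begin{enumerate}
\item The ideal $J$ is closed under the Poisson bracket.
\item Every irreducible component of $\Spec(P/J)$ is isotropic.
\item If $X$ has a crepant l.c.i.\ model, for instance a symplectic resolution,
then every irreducible component is Lagrangian.
\end{enumerate}
\end{introtheorem}

The symplectic form comes from the familiar residue pairing on the loop space
(see \cite{Hen} for a general treatment). Lagrangian slices in loop spaces of
symmetric varieties appear in \cite{CY}.

Finally, we compute the models in the first symplectic case. An arc is
\emph{smooth} if it is a closed immersion of formal schemes.

\begin{introtheorem}\label{t:E}
Let $\a$ be a smooth arc through a Du Val point, and let $G$ be the simple
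group of the same Dynkin type. The blow-up of the image of $\a$ has a single
exceptional curve, which corresponds to a minuscule node. If $Q\subset G$ is the
associated maximal parabolic subgroup, then the minimal formal model of $\a$ is
$\Spec H^*(G/Q,\C)$.
\end{introtheorem}

In types $E_6$ and $E_7$ one obtains the cohomology rings of the Cayley plane
and of the Freudenthal variety, of lengths $27$ and $56$. Type $A$ is toric, and
formal models of toric singularities were computed by Bourqui and Sebag
\cite{BS19}. Our proof uses Pinkham's theorem on partial resolutions
\cite{Pin,KM}. A related use of that theory, for deformations of reflexive
modules, is made in \cite{GI}.

Two recent works are close to this one. Chiu \cite{Chi} proved that the
embedding codimension is generically constant on irreducible sets of
nondegenerate arcs. Docampo, Miller, and Overton-Walker \cite{DMO} determined
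when the derived jet schemes of a local complete intersection are classical.
We do not obtain a closed formula for $\ecodim(\a)$ on arbitrary varieties, and
Example~\ref{e:quotient} shows that the formula of Theorem~\ref{t:C} can fail
on terminal ones.

Sections~\ref{s:models} and~\ref{s:split} set up a variant of Drinfeld's model
and compute its dimension. Sections~\ref{s:ci} and~\ref{s:converse} treat
complete intersections, and the last three sections deal with crepant models,
symplectic singularities, and Du Val points.

Theorem~\ref{t:A} follows from Theorems~\ref{t:lci} and~\ref{t:converse}.
Theorem~\ref{t:B} is contained in Theorem~\ref{t:lci}. Theorem~\ref{t:C} follows
from Corollary~\ref{c:canonical} and Theorem~\ref{t:crepant}.
Theorems~\ref{t:D} and~\ref{t:E} are proved in Sections~\ref{s:symp}
and~\ref{s:duval}.

\section{Formal models}\label{s:models}

Throughout the paper, $X$ is an integral scheme of finite type over $\C$, of
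dimension $n\ge1$. All questions are local, so we assume that $X\subset\A^N$ is
affine, with ideal $I$ and codimension $c=N-n$.

For an Artinian local $\C$-algebra $A$ with residue field $\C$, let $D_\a(A)$
be the set of points of $X(A[[t]])$ that reduce to $\a$. The tangent space of
this functor is
\[
T_\a=\Der(\O(X),\C[[t]]),
\]
a free $\C[[t]]$-module of rank $n$. We write $h_R$ for the functor of points
of a complete Noetherian local $\C$-algebra $R$ with residue field $\C$. A map
of functors $F\to F'$ is \emph{smooth} if $F(A')\to F(A)\times_{F'(A)}F'(A')$ is
onto for every surjection $A'\to A$.

\begin{lemma}\label{l:unique}
Let $F$ be a functor of Artinian rings that preserves fiber products, with
$F(\C)$ a point. If $F$ has smooth maps to both $h_R$ and $h_{R'}$, then $R$ and
$R'$ become isomorphic after adjoining finitely many power series variables to
each.
\end{lemma}

\begin{proof}
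Choose a finite-dimensional subspace $V$ of the tangent space of $F$ that
surjects onto the tangent spaces of $h_R$ and $h_{R'}$. Lifting order by order,
we find a power series ring $S$ over $R$ and a map $h_S\to F$ over $h_R$ whose
tangent map has image $V$. The composite $h_S\to h_{R'}$ is surjective on
tangent spaces. Suppose that the image in $h_{R'}$ of a point of $h_S$ lifts
along a small extension. Then so do its image in $F$, its image in $h_R$, and
finally the point itself. Therefore $h_S\to h_{R'}$ is smooth, and $S$ is a
power series ring over $R'$.
\end{proof}

It follows that $R$ is a formal model of $\a$ as soon as there is a smooth map
$D_\a\to h_R$. It also follows that being a complete intersection, being
equidimensional, and being regular in codimension $r$ do not depend on the
choice of the model. By \cite[Proposition~7.6]{CdFD}, every model satisfies
$\ecodim(\a)=\edim(R)-\dim(R)$.

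\begin{definition}
A \emph{chart} consists of elements $f=(f_1,\dots,f_c)$ of $I$ and a partition
$x=(u,w)$ of the coordinates of $\A^N=\A^n\times\A^c$ such that, setting
\[
B=\partial f/\partial w\quad\text{and}\quad\d=\det B,
\]
the function $\d$ does not vanish identically on $X$. The chart is
\emph{adapted} to $\a$ if $\ord_\a(\d)=\ord_\a(\Jac_X)$.
\end{definition}

Adapted charts exist, by the definition of $\Jac_X$. Fix any chart, and let
$X'=V(f)$. The scheme $X'\setminus V(\d)$ is \'etale over $\A^n$ and contains
$X\setminus V(\d)$ as a connected component. Hence, if $e=\ord_\a(\d)$ is
finite, then every deformation of $\a$ in $X'$ lies in $X$. Moreover $du$
identifies $T_\a$ with a lattice
\[
t^e\C[[t]]^n\subset T_\a\subset\C[[t]]^n.
\]
We denote by $b(\a)$ its colength in $\C[[t]]^n$. By Cramer's rule, $b(\a)=0$
if the chart is adapted to $\a$.

The following is Drinfeld's construction \cite{Dri}, with one more order of
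precision. Let $Z'_e$ be the scheme of finite type whose $A$-points are the
triples $(q,\bar u,\bar w)$, where $q\in A[t]$ is monic of degree $e$,
$\bar u\in(A[t]/q^3)^n$, and $\bar w\in(A[t]/q^2)^c$, subject to the conditions
\begin{equation}\label{eq:Z}
\d\equiv q\eta\bmod q^2,\qquad f\equiv0\bmod q^2,\qquad
\adj(B)f\equiv0\bmod q^3,
\end{equation}
with $\eta$ invertible modulo $q$. Given the first two conditions, the third
does not depend on the representative of $\bar w$.

\begin{lemma}\label{l:hensel}
Let $(q,\bar u,\bar w)\in Z'_e(A)$, and let $\Lambda$ be the $q$-adic
completion of $A[t]$. For every lift $u\in\Lambda^n$ of $\bar u$ there is a
unique lift $w\in\Lambda^c$ of $\bar w$ such that $f(u,w)=0$.
\end{lemma}

\begin{proof}
Choose any lift $w_0$, and evaluate $B$ and $\d=q\eta$ at $(u,w_0)$. By
Taylor's formula,
\[
\adj(B)\,f(u,w_0+q^2h)=q^3\big(g+\eta h+q\,\Phi(h)\big)
\]
for some $g\in\Lambda^c$ and some polynomial map $\Phi$. Since $\eta$ is a unit,
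the right hand side vanishes for exactly one $h\in\Lambda^c$. To conclude, note
that $\adj(B)$ is injective because $\d$ is a nonzerodivisor.
\end{proof}

Let $z\in Z'_e(\C)$, with $q=\prod_i(t-\tau_i)^{e_i}$. Then
$\Lambda=\prod_i\C[[t-\tau_i]]$, so the choice of a lift $u$ gives arcs $\a_i$
on $X'$ with $\ord_{\a_i}(\d)=e_i$. We call them the \emph{pieces} of $z$. Any
two lifts are joined by a line, so the component of $X'$ containing $\a_i$ does
not depend on the choice.

The points all of whose pieces lie on $X$ form an open and closed subscheme
$Z_e\subset Z'_e$. Indeed, apply Lemma~\ref{l:hensel} to the universal point,
taking for $u$ the representative of degree less than $3e$. The locus in
question is where all $q$-adic coefficients of all $g(u,w)$, for $g\in I$,
vanish. At a point of this locus they vanish in the completed local ring,
because deformations of the pieces remain on $X$.

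The next statement is a factorization property of the kind used in
\cite{BNS,Ngo}.

\begin{proposition}\label{p:factor}
Let $z\in Z_e(\C)$ have pieces $\a_i$. There is a smooth map
$\prod_iD_{\a_i}\to\widehat{Z_{e,z}}$, and
\[
\edim(\O_{Z_e,z})=\sum_i\big(3ne_i-b(\a_i)\big),\qquad
\ecodim(\O_{Z_e,z})=\sum_i\ecodim(\a_i).
\]
\end{proposition}

\begin{proof}
Given deformations $x_i$ of the pieces, let $q$ be the product of the
Weierstrass polynomials of the series $\d(x_i)$, and truncate. This defines the
map. By Lemma~\ref{l:hensel} and the uniqueness of Weierstrass polynomials, its
fiber over a point is the set of lifts of $\bar u$ that reduce to the chosen
one. Hence the map is smooth, and the kernel of its tangent map is
$\bigoplus_i(t-\tau_i)^{3e_i}\C[[t-\tau_i]]^n$. This gives the first formula.
The second follows from Lemma~\ref{l:unique}.
\end{proof}

In particular, an arc $\a$ with $\ord_\a(\d)=e$ defines a point $z_\a\in Z_e$
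with $q=t^e$, and $\widehat\O_{Z_e,z_\a}$ is a formal model of $\a$.

\section{Splitting arcs}\label{s:split}

Let $\pi_l\colon X_\infty\to X_l$ be the truncation maps. The codimension of a
cylinder $C$ on which $\Jac_X$ has bounded order is
$\codim(C)=(l+1)n-\dim\pi_l(C)$ for $l\gg0$. We write $\widehat k_E$ for the
Mather discrepancy of a divisor $E$, and $W(v)\subset X_\infty$ for the maximal
divisorial set of a divisorial valuation $v$.

\begin{theorem}[{\cite[Sections~2 and~3]{dFEI}}]\label{t:dFEI}
If $v=m\ord_E$, then $W(v)$ contains a dense cylinder and has codimension
$m(\widehat k_E+1)$. Conversely, let $C$ be a cylinder of nondegenerate arcs
centered in a proper closed subset of $X$. Then the generic point of each
irreducible component of $C$ defines a divisorial valuation $v$, and the
component is contained in $W(v)$.
\end{theorem}

Let $F_e\subset Z_e$ be the fiber over $q=t^e$. Its points are the points
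$z_\a$ with $\ord_\a(\d)=e$.

\begin{lemma}\label{l:dimF}
The number $b(\a)$ is a constructible function of $z_\a$. If $F\subset F_e$ is
a constructible set on which it takes the constant value $b$, and $C$ is the
cylinder of arcs lying over $F$, then
\[
\dim F=3ne-b-\codim(C).
\]
\end{lemma}

\begin{proof}
Let $M$ and $B$ be the values of $\partial f/\partial u$ and
$\partial f/\partial w$ at $\a$, so that $T_\a$ consists of the vectors
$v\in\C[[t]]^n$ for which $B^{-1}Mv$ has no pole. If $M'\equiv M$ and
$B'\equiv B$ modulo $t^{2e}$, then
\[
B'^{-1}M'-B^{-1}M=B'^{-1}(M'-M)+B'^{-1}(B-B')B^{-1}M
\]
has no pole, so $(M',B')$ defines the same lattice. This gives the first
assertion.

Two arcs over $z_\a$ differ by a vector $(\Delta u,\Delta w)$ that satisfies
$M'\Delta u+B'\Delta w=0$ for some $M'$ and $B'$ as above. They therefore agree
modulo $t^{l+1}$ if and only if $\Delta u\in t^{l+1}T_\a$. By
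Lemma~\ref{l:hensel}, $\Delta u$ ranges over all of $t^{3e}\C[[t]]^n$. Thus for
$l\gg0$ the fibers of $\pi_l(C)\to F$ have dimension $(l+1-3e)n+b$.
\end{proof}

\begin{lemma}\label{l:lower}
Let $E$ be a prime divisor over $X$ with center in $\Sing(X)$, let $\a$ be a
general arc of $W(\ord_E)$, and use a chart with
$e:=\ord_E(\d)=\ord_E(\Jac_X)$. Then $z_\a$ lies in an irreducible constructible
set $S\subset Z_e$ such that
\[
\dim S\ge\edim(\O_{Z_e,z_\a})-\widehat k_E
\]
and every point of $S$ has a piece centered in $\Sing(X)$. In particular,
$\ecodim(\a)\le\widehat k_E$.
\end{lemma}

\begin{proof}
Take a dense cylinder in $W(\ord_E)$ to whose arcs the chart is adapted, and
let $F\subset F_e$ be its image. We have $b=0$ on $F$, so
$\dim F\ge3ne-\widehat k_E-1$ by Lemma~\ref{l:dimF}. Let $S$ be swept out by $F$
under the translations $t\mapsto t-\tau$. Since $e\ge1$, we have
$\dim S=\dim F+1$. Finally, $\edim(\O_{Z_e,z_\a})=3ne$.
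\end{proof}

For the rest of the section, $X$ is normal and $\omega_X$ is freely generated by
a form $\omega_0$. We set $\nu(\a)=\ord_\a(\fn_X)$. Recall that
$\widehat k_E=k_E+\ord_E(\fn_X)$. The values of K\"ahler $n$-forms on a
generator of $\det T_\a$ generate the unit ideal, and hence
\begin{equation}\label{eq:det}
\ord_t\omega_0(\det T_\a)=-\nu(\a).
\end{equation}

\begin{lemma}\label{l:conserved}
The function
\[
d(z)=\sum_i\big(3ne_i-b(\a_i)-\nu(\a_i)\big),
\]
where the sum runs over the pieces of $z$, is locally constant on $Z_e$.
\end{lemma}

\begin{proof}
Write $du_1\wedge\dots\wedge du_n=\phi\,\omega_0$. By \eqref{eq:det} we have
$\ord_{\a_i}(\phi)=b(\a_i)+\nu(\a_i)$. On $X_\sm$, the function $\psi=\d/\phi$
is, up to a unit, the coefficient of $df_1\wedge\dots\wedge df_c$ in the
determinant of the conormal bundle. By normality it is regular on $X$. The two
functions
\[
\sum_i\ord_{\a_i}(\phi)=\dim\frac{\C[t]}{(q,\phi(\bar u,\bar w))},\qquad
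\sum_i\ord_{\a_i}(\psi)=\dim\frac{\C[t]}{(q,\psi(\bar u,\bar w))}
\]
are upper semicontinuous on $Z_e$, and their sum is $e$. So both are locally
constant.
\end{proof}

\begin{proposition}\label{p:upper}
Assume that $X$ is canonical, and that $k_E\ge\kappa$ for every $E$ with center
in $\Sing(X)$. Let $Z$ be a connected component of $Z_e$, let $d$ be the value
of $d(z)$ on it, and let $Z^{\mathrm s}\subset Z$ be the set of points having a
piece centered in $\Sing(X)$. Then
\[
\dim Z\le d\qquad\text{and}\qquad\dim Z^{\mathrm s}\le d-\kappa.
\]
\end{proposition}

\begin{proof}
Partition each $F_{e'}$, for $1\le e'\le e$, into finitely many constructible
sets on which $b$, $\nu$, and the property of being centered in $\Sing(X)$ are
constant. Let $F$ be one of them and $C$ the cylinder over it. A component of
$C$ of minimal codimension defines a valuation $m\ord_E$ with
$m\ord_E(\fn_X)=\nu$. Since $k_E\ge0$, Theorem~\ref{t:dFEI} gives
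\[
\codim(C)\ge m(\widehat k_E+1)=\nu+m(k_E+1)\ge\nu+k_E+1.
\]
By Lemma~\ref{l:dimF}, we get $1+\dim F\le3ne'-b-\nu-k_E$.

A point of $Z$ is determined by the roots $\tau_i$ of $q$ together with one
point of each $F_{e_i}$. So $Z$ is a finite union of sets of dimension at most
$d-\sum_ik_{E_i}$. For the sets contained in $Z^{\mathrm s}$, at least one
$E_i$ has center in $\Sing(X)$.
\end{proof}

\begin{corollary}\label{c:canonical}
$X$ is canonical if and only if $\ecodim(\a)\ge\nu(\a)$ for every arc $\a$.
\end{corollary}

\begin{proof}
We have $\edim(\O_{Z_e,z_\a})=d(z_\a)+\nu(\a)$, so Proposition~\ref{p:upper}
gives the inequality when $X$ is canonical. Conversely, the inequality and
Lemma~\ref{l:lower} give $\ord_E(\fn_X)\le\widehat k_E$, that is, $k_E\ge0$, for
every $E$ with center in $\Sing(X)$.
\end{proof}

\section{Arcs on complete intersections}\label{s:ci}

We first bound the number of equations of a formal model on an arbitrary
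variety $X$. Fix an arc $\a$ and an adapted chart, so that $e=\ord_\a(\Jac_X)$.
Write
\[
R=\widehat\O_{Z_e,z_\a}=P/J,
\]
where $(P,\fm)$ is a power series ring and $J\subset\fm^2$.
Lemma~\ref{l:hensel} gives a deformation $x\in X(R[[t]])$ of $\a$ lying over the
identity of $R$. Lift it to $\tilde x\in P[[t]]^N$. The coefficients of
$f(\tilde x)$ belong to $J$. Applying linear forms to them, we obtain a map
\[
\ob\colon(J/\fm J)^*\longrightarrow
\mathrm{Ob}:=\C[[t]]^c/df_\a\big(\C[[t]]^N\big).
\]
The target has dimension $e$, because $\d$ has minimal order among the maximal
minors of $df_\a$.

\begin{lemma}\label{l:ob}
The map $\ob$ is injective. In particular, $J$ is generated by at most $e$
elements. If $\ecodim(\a)=e$, then $R$ is a complete intersection and $\ob$ is
bijective.
\end{lemma}

\begin{proof}
Suppose that $\lambda\ne0$ and $\ob(\lambda)=0$. Let $J_\lambda\subset J$ be the
kernel of $\lambda$, and let $\ep$ generate the ideal $J/J_\lambda$ of
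$A=P/J_\lambda$. In $A[[t]]^c$ we have $f(\tilde x)=\ep\,df_\a(v)$ for some $v$.
Then $\tilde x-\ep v$ is a deformation of $\a$ over $A$ that lifts $x$, and it
determines a section of $A\to R$. This is impossible, since $\ep\in\fm_A^2$ and
$\ep\fm_A=0$. The last assertion holds because $\ecodim(\a)$ is the height of
$J$.
\end{proof}

\begin{theorem}\label{t:lci}
Let $X$ be a local complete intersection with rational singularities. Then
equality holds in \eqref{eq:bound} for every arc, and all formal models are
complete intersections. They are all regular in codimension $r$ if and only if
$k_E\ge r+1$ for every $E$ with center in $\Sing(X)$.
\end{theorem}

\begin{proof}
Rational Gorenstein singularities are canonical, and here $\fn_X=\Jac_X$. The
first two assertions follow from \eqref{eq:bound},
Corollary~\ref{c:canonical}, and Lemma~\ref{l:ob}.

Let $Z$, $d$, and $Z^{\mathrm s}$ be as in Proposition~\ref{p:upper}. By
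Proposition~\ref{p:factor} and what we have just proved, $Z$ has dimension $d$
at every closed point, and its singular locus is exactly $Z^{\mathrm s}$. If
$k_E\ge r+1$ for all $E$ as in the statement, then $Z^{\mathrm s}$ has
codimension at least $r+1$ by Proposition~\ref{p:upper}. Conversely, given $E$,
Lemma~\ref{l:lower} provides an arc $\a$ and an irreducible subset of
$Z^{\mathrm s}$ through $z_\a$ of dimension at least
\[
d+\nu(\a)-\widehat k_E=d-k_E.
\]
So the singular locus of the formal model of $\a$ has codimension at most
$k_E$.
\end{proof}

The last sentence of Theorem~\ref{t:B} now follows from Serre's criteria, since
complete intersections are Cohen--Macaulay.

\begin{example}
Let $X$ be the quadric cone $xy=z_1^2+\dots+z_{n-1}^2$, with $n\ge2$, and let
$\a=(t,0,\dots,0)$. The smallest discrepancy over the vertex is $n-2$. By
\cite{Dri}, a formal model of $\a$ is the hypersurface
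$z_1^2+\dots+z_{n-1}^2=0$, whose singular locus has codimension $n-2$.
\end{example}

\section{Recovering the complete intersection property}\label{s:converse}

Let $X^\sharp$ be the closure of $X_\sm$ in the Grassmannian of rank $c$ locally
free quotients of $I/I^2$. The morphism $X^\sharp\to X$ is projective and
birational. A \emph{wedge} is a morphism $\g\colon\Spec\C[[s,t]]\to X$, and its
\emph{special arc} is its restriction to $s=0$.

\begin{proposition}\label{p:lift}
If $\ecodim(\a)=\ord_\a(\Jac_X)$, then every wedge with special arc $\a$ lifts
to $X^\sharp$.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{s:ci}. The wedge $\g$ determines a
homomorphism $\theta\colon R\to\C[[s]]$, and Weierstrass division gives
\[
u(\g)=\theta(\bar u)+\theta(q)^3\xi,\qquad\xi\in\C[[s,t]]^n,
\]
where $(q,\bar u,\bar w)$ is the universal point over $R$. Put $R'=R[[s]]$,
$P'=P[[s]]$, and $J'=JP'$. Applying Lemma~\ref{l:hensel} to $\bar u+q^3\xi$, we
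obtain a point $x\in X(R'[[t]])$ that specializes to $\g$ under $\theta$. Lift
it to $\tilde x\in P'[[t]]^N$. We use its reduction modulo $s$ to define $\ob$.

By Lemma~\ref{l:ob}, $J$ is generated by a regular sequence $G_1,\dots,G_e$, so
$J'/J'^2$ is a free $R'$-module. For $g\in I$, the coefficients of $g(\tilde x)$
lie in $J'$, and we can write uniquely
\[
g(\tilde x)\equiv\sum_i\rho_i(g)\,G_i\mod J'^2,\qquad\rho_i(g)\in R'[[t]].
\]
Each $\rho_i$ defines a homomorphism $x^*(I/I^2)\to R'[[t]]$. So does each of
the maps $g\mapsto(\partial g/\partial x_j)(x)$.

Evaluate all these homomorphisms on $(f_1,\dots,f_c)$. Because $\ob$ is
surjective, the resulting vectors generate $\C[[t]]^c$ after reduction modulo
the maximal ideal of $R'$. By Nakayama's lemma they generate $R'[[t]]^c$. Taking
linear combinations, we find a homomorphism
\[
x^*(I/I^2)\longrightarrow R'[[t]]^c
\]
that sends $f_1,\dots,f_c$ to the standard basis. It specializes to a free
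quotient of $\g^*(I/I^2)$ of rank $c$, that is, to a lift of $\g$ to the
Grassmannian. The generic point of $\g$ lies in $X_\sm$, so the lift factors
through $X^\sharp$.
\end{proof}

\begin{lemma}\label{l:wedge}
Let $Y\to X^\sharp$ be a resolution. Suppose that $\phi\colon\P^1\to Y$ has
constant image in $X$ but not in $X^\sharp$. Then there is a wedge on $X$, with
nondegenerate special arc, that does not lift to $X^\sharp$.
\end{lemma}

\begin{proof}
Let $S$ be the blow-up of $\Spec\C[s,t]$ at the origin, with exceptional curve
$C=\P^1$ and projection $p\colon S\to C$. The strict transform $L$ of $\{s=0\}$
is the fiber of $p$ over a point $o$. Choose $l_0\ge1$ such that
$H^1(C,\phi^*T_Y(l-1))=0$ for all $l\ge l_0$. Choose also an arc $\b$ on $Y$ that
is congruent to the constant arc $\phi(o)$ modulo $t^{l_0}$ and whose generic
point maps to $X_\sm$.

Start with the map $\phi\circ p$ on the thickening $l_0C$. The local extensions
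of a map from $lC$ to $(l+1)C$ that agree with $\b$ on $L$ form a torsor under
$\phi^*T_Y(l)\otimes\O_C(-o)$. By the choice of $l_0$, this torsor is trivial.
We thus obtain a map to $Y$ from the completion of $S$ along $C$, which
restricts to $\phi$ on $C$ and to $\b$ on $L$. The ring of functions on this
completion is $\C[[s,t]]$, so the composite map to $X$ comes from a wedge $\g$.
Its special arc is the image of $\b$.

Suppose that $\g$ lifts to $X^\sharp$. Then we have two maps
$\Spec\widehat\O_{S,o}\to X^\sharp$, one through $Y$ and one through the lift.
They agree at the generic point, which lies over $X_\sm$, so they are equal.
The second is constant along $C$ and the first is not, a contradiction.
\end{proof}

We use three results from the literature.
\begin{enumerate}
\item[(a)] If $\widehat k_E\ge\ord_E(\Jac_X)$ for every $E$, that is, if $X$ is
MJ-canonical, then $X$ is normal and has rational singularities
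\cite{dFD14,EIM}. Moreover, there is a boundary $\Delta$ such that $(X,\Delta)$
is klt \cite{EI,dFH}.
\item[(b)] If $(X,\Delta)$ is klt, then the fibers of every resolution of $X$
are rationally chain connected \cite{HM}.
\item[(c)] A complex variety whose sheaf of differentials has projective
dimension at most one is a local complete intersection \cite{Fer,Vas}.
\end{enumerate}

\begin{theorem}\label{t:converse}
If equality holds in \eqref{eq:bound} for every arc, then $X$ is a local
complete intersection with rational singularities.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:lower}, we have $\ord_E(\Jac_X)\le\widehat k_E$ for every $E$
with center in $\Sing(X)$. The inequality is clear for all other divisors. So
(a) and (b) apply.

Let $Y\to X^\sharp$ be a resolution. Each fiber of $Y\to X$ is rationally chain
connected and surjects onto the corresponding fiber of $X^\sharp\to X$. By
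Proposition~\ref{p:lift} and Lemma~\ref{l:wedge}, every rational curve in it is
contracted in $X^\sharp$. Hence $X^\sharp\to X$ is finite, and it is an
isomorphism because $X$ is normal.

This means that $I/I^2$ modulo torsion is locally free. That quotient is the
image of $I/I^2$ in $\Omega_{\A^N}|_X$, so $\Omega_X$ has projective dimension
at most one. We conclude by (c).
\end{proof}

\begin{question}
If $X$ is normal and all its formal models are complete intersections, is $X$ a
local complete intersection with rational singularities? The argument above
does not settle this, since it uses that the number of equations is exactly
$\ord_\a(\Jac_X)$.
\end{question}

\section{Crepant models}\label{s:crepant}

\begin{theorem}\label{t:crepant}
Let $X$ be normal with $K_X$ Cartier, and let $\pi\colon Y\to X$ be a crepant
l.c.i.\ model. Then $\ecodim(\a)=\nu(\a)$ for every arc $\a$, and all formal
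models are equidimensional.
\end{theorem}

\begin{proof}
The variety $X$ is canonical, so $\ecodim(\a)\ge\nu(\a)$ by
Corollary~\ref{c:canonical}. Since $\pi$ is crepant, it is an isomorphism over
$X_\sm$, and $\a$ lifts to an arc $\b$ on $Y$. The form $\pi^*\omega_0$ generates
$\omega_Y$. By \eqref{eq:det}, the inclusion $T_\b\subset T_\a$ has colength
$\ell=\nu(\a)-\nu(\b)$.

By definition, $\ecodim(\a)$ is the height of the kernel $K_\a$ of
$\Sym(\fm_\a/\fm_\a^2)\to\gr(\O_{X_\infty,\a})$. The map
\[
\Sym(\fm_\a/\fm_\a^2)\longrightarrow\Sym(\fm_\b/\fm_\b^2)
\]
is the quotient by $\ell$ independent linear forms, and it sends $K_\a$ into
$K_\b$. Using Theorem~\ref{t:lci} on $Y$, we get
\[
\ecodim(\a)\le\ell+\ecodim(\b)=\ell+\nu(\b)=\nu(\a).
\]
Proposition~\ref{p:factor} now shows that $Z_e$ has dimension $d(z)$ at every
closed point $z$. This function is locally constant by Lemma~\ref{l:conserved},
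which gives equidimensionality.
\end{proof}

A canonical Gorenstein threefold has a crepant partial resolution with compound
Du Val singularities \cite{Rei}. These are rational hypersurface singularities,
so the proof of Theorem~\ref{t:C} is complete.

\begin{corollary}\label{c:stable}
Let $X$ be as in Theorem~\ref{t:crepant}, and let $\a_v\in X_\infty$ be the
generic point of $W(v)$, where $v=m\ord_E$. Then
\[
\dim\widehat\O_{X_\infty,\a_v}=m(k_E+1).
\]
\end{corollary}

\begin{proof}
The embedding codimension is constant on a dense open subset of $W(v)$ by
\cite{Chi}, so its value at $\a_v$ is $v(\fn_X)$. The embedding dimension at
$\a_v$ is $m(\widehat k_E+1)$ by \cite{MR,dFD20}. By
\cite[Proposition~7.4 and Corollary~7.5]{CdFD}, the dimension of the completion
is the difference of these two numbers.
\end{proof}

\begin{example}\label{e:quotient}
Let $X=\A^n/\{\pm1\}$ with $n\ge4$ even, a terminal symplectic variety. Its
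coordinate ring is generated by the products $x_{ij}=x_ix_j$. Let $\a$ be the arc
with $x_{11}=t$ and all other coordinates zero. A deformation of $\a$ is
determined by the series $x_{1i}$. If $\tau$ is the zero of $x_{11}$ and
$z_i=x_{1i}(\tau)$, then the only conditions are $z_iz_j=0$ for $i,j\ge2$. So
$\ecodim(\a)=n-1$. On the other hand,
$\omega_0=x_{11}^{-n/2}\,dx_{11}\wedge\dots\wedge dx_{1n}$, and hence
$\nu(\a)=n/2$. The hypothesis in Theorem~\ref{t:C}(2) and Theorem~\ref{t:D}(3)
therefore cannot be dropped.
\end{example}

\section{Arcs on symplectic singularities}\label{s:symp}

Let $X$ have symplectic singularities \cite{Bea}. This means that $X$ is normal
and that $X_\sm$ carries a symplectic form $\omega$ which extends to a regular
$2$-form on a resolution. We take $\omega_0=\omega^{n/2}$. By normality, each
$g\in\O(X)$ defines a derivation $H_g$ of $\O(X)$ with $\omega(H_g,\cdot)=dg$.
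We write $\Res$ for the coefficient of $t^{-1}$.

Fix an arc $\a$ and an adapted chart. Then $du$ identifies $T_\a$ with
$\C[[t]]^n$. Let $H\subset T_\a$ be the lattice spanned by
$H_{u_1},\dots,H_{u_n}$. It consists of the vectors $\xi$ with
$\omega(\xi,T_\a)\subset\C[[t]]$. Hence the pairing $\Res\omega$ is nondegenerate
on $T_\a/H$. The Pfaffian of $\omega$ on $T_\a$ has order $-\nu$ by
\eqref{eq:det}, so $T_\a/H$ has dimension $2\nu$. Choose a complement $S$ of $H$
in $T_\a$, with basis $\xi_1,\dots,\xi_{2\nu}$.

Let $P=\C[[s_1,\dots,s_{2\nu}]]$, with maximal ideal $\fm$, and let
$\mathcal K=\varprojlim_l\,(P/\fm^l)((t))$. The map $u$ is \'etale at the generic
point of $\a$, so there is a unique point $x\in X(\mathcal K)$ that lifts $\a$
and satisfies
\[
u(x)=u(\a)+\sum_js_j\xi_j.
\]
Writing $\partial_j=\partial/\partial s_j$, we define
\[
\Omega=\sum_{j<k}\Res\omega(\partial_jx,\partial_kx)\,ds_j\wedge ds_k.
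\]
This form is closed, because $\omega$ is closed and $\Res$ commutes with the
$\partial_j$. It is nondegenerate at the origin. So it is a symplectic form on
$\Spf(P)$. Let $J\subset P$ be the ideal generated by the elements
\[
G_{a,g}=\Res\big(a\,g(x)\big),\qquad a\in\C[[t]],\ g\in\O(X),
\]
and set $R=P/J$. Then $h_R(A)$ is the set of $y\in D_\a(A)$ such that
$u(y)-u(\a)\in\fm_A\otimes S$. Since $S\subset T_\a$, we have $J\subset\fm^2$.

\begin{lemma}\label{l:slice}
The ring $R$ is a formal model of $\a$.
\end{lemma}

\begin{proof}
For $a\in(\fm_A\otimes\C[[t]])^n$, the derivation $\sum_ia_iH_{u_i}$ of
$\O(X)\otimes A[[t]]$ is nilpotent, and its exponential acts on $D_\a(A)$. If
$\ep\fm_A=0$, then replacing $a$ by $a+\ep a'$ moves the $u$-coordinate of the
image of any point by $\ep\sum_ia'_iH_{u_i}$. As $T_\a=S\oplus H$, induction on
the length of $A$ shows that each point of $D_\a(A)$ is moved into $h_R(A)$ by
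exactly one $a$. Thus
\[
D_\a(A)\simeq h_R(A)\times(\fm_A\otimes\C[[t]])^n
\]
functorially in $A$, and the first projection is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
(1) Over $R$, the point $x$ belongs to $X(R[[t]])$. We identify a tangent vector
along it with its $u$-component. The decomposition $T_\a=S\oplus H$ lifts, by
completeness, to
\[
R[[t]]^n=(R\otimes S)\oplus\bigoplus_iR[[t]]\,H_{u_i}(x).
\]
Given $a$ and $g$, write accordingly
\[
aH_g(x)=\sum_jr_j\xi_j+\sum_ib_iH_{u_i}(x),\qquad r_j\in R,\ b_i\in R[[t]],
\]
and put $\partial=\sum_jr_j\partial_j$. This equation shows that $\partial x$ is
a derivation of $\O(X)$ with values in $R[[t]]$. Hence the homomorphism
$P\to R[\ep]/(\ep^2)$ given by $s_j\mapsto s_j+\ep r_j$ kills $J$. In other
words, $\partial(J)=0$ in $R$.

On the other hand, in $R$ we have
\[
\partial_kG_{a,g}=\Res\omega(aH_g,\partial_kx)
=\Omega(\partial,\partial_k)+\sum_i\Res\big(b_i\,\partial_ku_i(x)\big).
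\]
The last sum vanishes, since $b_i$ and $\partial_ku_i(x)$ have no poles. So the
Hamiltonian vector field of $G_{a,g}$ is congruent to $\partial$ modulo $J$, and
$\{G_{a,g},J\}\subset J$. The elements $G_{a,g}$ generate $J$, so
$\{J,J\}\subset J$.

(2) Let $A=R/\fp$ for a prime $\fp$, and let $\partial,\partial'$ be derivations
of $A$. We have to show that $\Omega(\partial,\partial')=0$ in $A$. Let $q$ be the
Weierstrass polynomial of $\d(x)\in A[[t]]$. Then
\[
\Omega(\partial,\partial')=\Res h,\qquad
h=\omega(\partial x,\partial'x)\in A[[t]][1/q].
\]
Let $K$ be the fraction field of $A$ and $\Lambda=A[[t]]\otimes_AK$. By
Weierstrass division, $\Lambda/q^l=K[t]/q^l$ for all $l$. So the localization of
$\Lambda$ at a maximal ideal containing $q$ is a discrete valuation ring $V$. The
derivations $\partial$ and $\partial'$ extend to $V$.

The map $\Spec V\to X$ lifts to a resolution, on which $\omega$ is regular.
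Therefore $h\in V$, for each such $V$. Write $h=g/q^l$ with $g\in A[[t]]$. Then
$g$ vanishes in $K[t]/q^l$, and hence in its subring $A[t]/q^l$. It follows that
$h\in A[[t]]$ and $\Res h=0$.

(3) The ring $R$ has embedding dimension $2\nu$. By Theorem~\ref{t:crepant}, it
is equidimensional of embedding codimension $\nu$. So its components are
isotropic of dimension $\nu$.
\end{proof}

\section{Smooth arcs on Du Val singularities}\label{s:duval}

Let $X=\Spec\C[[x,y,z]]/(f)$ be a Du Val singularity, and let $\fh$ and $W$ be the
Cartan subalgebra and the Weyl group of the same type. Let $X^\natural\to X$ be
obtained from the minimal resolution by contracting some exceptional curves, and
let $W'\subset W$ be generated by the corresponding simple reflections.
Pinkham's theorem (\cite{Pin}, see also \cite[Theorem~1]{KM}) states that the
bases of the semiuniversal deformations of $X^\natural$ and $X$ are the germs at
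the origin of $\fh/W'$ and $\fh/W$, and that blowing down is given by the natural
map
\begin{equation}\label{eq:pinkham}
\fh/W'\longrightarrow\fh/W.
\end{equation}
By Borel's theorem \cite{Bor}, the fiber of \eqref{eq:pinkham} over the origin is
$\Spec H^*(G/Q,\C)$, where $Q$ is the parabolic subgroup with Weyl group $W'$.

In what follows, automorphisms of $A[[x,y,z]]$ are $A$-linear and reduce to the
identity modulo $\fm_A$. We call such an automorphism a \emph{symmetry} if it
preserves the ideal $(f)$.

\begin{lemma}\label{l:trivial}
Symmetries lift along surjections of Artinian rings. The deformation of $X$
induced by an $A$-point $b$ of the semiuniversal base is trivial if and only if
$b=0$.
\end{lemma}

\begin{proof}
Symmetries are the exponentials of the elements of $\fm_A\otimes\mathcal D$,
where $\mathcal D$ is the space of derivations preserving $(f)$. So they lift.

Suppose that $b$ induces a trivial deformation. By induction on the length of
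$A$, we may assume that $b\equiv0$ modulo an element $\ep$ with $\ep\fm_A=0$. The
deformation is then given by $f+\ep g$, where $g$ represents the tangent vector
$b/\ep$. A trivialization reduces to a symmetry modulo $\ep$. After composing
with a lift of the inverse of this symmetry, we may assume that it is the
identity modulo $\ep$. Then $g\in(f,f_x,f_y,f_z)$, and hence $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:E}]
Choose coordinates in which $\a=(0,0,t)$, and write $f=xg+yh$ with $g$ and $h$
vanishing at the origin. Let $M$ be the blow-up of $\Spec\C[[x,y,z]]$ along
$(x,y)$, with exceptional divisor $\mathcal E$. Let $X^\natural\subset M$ be the
hypersurface defined by $f$, viewed as a section of $\O_M(-\mathcal E)$. It is
isomorphic to $X$ away from the origin, and it contains the whole fiber
$C\simeq\P^1$ of $M$ over the origin.

In the chart $y=sx$, the equation of $X^\natural$ has linear part
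$f_2(x,sx,z)/x$ along $C$, where $f_2\ne0$ is the quadratic part of $f$. So
$X^\natural$ is regular at the generic point of $C$. It is therefore normal, and
it is the blow-up of $X$ along $\a$. Since $K_M=\mathcal E$, adjunction shows that
$X^\natural\to X$ is crepant. Thus $X^\natural$ is obtained from the minimal
resolution by contracting all curves but one. The maximal ideal of $X$ cuts out
$C$ with its reduced structure. So this curve has coefficient one in the
fundamental cycle, which is the highest root, and the node is minuscule.

Every $v\in(x,y)$ gives a first order deformation $f+\ep v$ of $X^\natural$. We
claim that all first order deformations arise in this way. Let $\mathcal N$ be the
normal bundle of $X^\natural$ in $M$. We have an exact sequence
\[
H^0(\mathcal N)\longrightarrow\Ext^1(\Omega_{X^\natural},\O_{X^\natural})
\longrightarrow H^1(T_M|_{X^\natural}).
\]
The bundle $T_M$ is filtered by pullbacks from $\P^1$ of line bundles of degree
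at least $-1$, so $H^1(T_M)=0$. Coherent sheaves on $M$ have no second
cohomology, so the last term of the sequence vanishes. Moreover
$(x,y)\to H^0(\mathcal N)$ is onto, since $H^1(\O_M)=0$. This proves the claim.

Choose a finite-dimensional subspace $V\subset(x,y)$ that surjects both onto the
space of first order deformations of $X^\natural$ and onto
$(x,y)/(x,y)(f_x,f_y,f_z)$. Let $\widehat V$ be its completion at the origin. The
family $f+v$ is classified by a smooth map $\widehat V\to\fh/W'$, and its
composite with \eqref{eq:pinkham} classifies the deformation $\{f+v=0\}$ of $X$.
Let $\Phi\subset\widehat V$ be the fiber of the composite over the origin. Then
$\Phi$ is smooth over $\Spec H^*(G/Q,\C)$. By Lemma~\ref{l:trivial}, $\Phi(A)$ is
the set of $v\in\fm_A\otimes V$ for which $\{f+v=0\}$ is a trivial deformation.

Let $F(A)$ be the set of pairs $(v,\psi)$, where $v\in\fm_A\otimes V$ and $\psi$ is
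an automorphism such that $f\circ\psi$ is a unit multiple of $f+v$. This functor
preserves fiber products. The map $F\to\Phi$ is smooth, because symmetries lift.
We claim that the map
\[
F\longrightarrow D_\a,\qquad(v,\psi)\longmapsto\psi(0,0,t),
\]
is smooth as well. Let $A'\to A$ be a small extension with kernel $(\ep)$, let
$(v,\psi)\in F(A)$, and let $\a'\in D_\a(A')$ lift its image. Choose lifts $v'$ and
$\psi'$ such that $\psi'(0,0,t)=\a'$. Then $f\circ\psi'\in(x,y)$, and so
\[
f\circ\psi'=\mu\,(f+v')+\ep k
\]
with $\mu$ a unit and $k\in(x,y)$. Write $k=v_0+\theta(f)$, where $v_0\in V$ and
$\theta$ is a derivation with coefficients in $(x,y)$. Replace $v'$ by
$v'+\ep v_0$, and precompose $\psi'$ with the automorphism $1-\ep\theta$. This does
not change $\psi'(0,0,t)$, and it gives the required element of $F(A')$.

By Lemma~\ref{l:unique}, $H^*(G/Q,\C)$ is a formal model of $\a$. It is Artinian,
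so it has no smooth factor. It is therefore the minimal formal model in the
sense of \cite{BS17}.
\end{proof}

\end{document}
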